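\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\err}{err}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{defi}[Thm]{Definition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Additive homological equations with prescribed dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional real normed space, let $f:[0,1]\to V$ be measurable, and let $U$ be any ergodic automorphism of $[0,1]$. We prove that $f=g\circ T-g$ for some $T$ isomorphic to $U$ if and only if two conditions hold: every linear functional of $f$ has positive and negative parts of equal integral, and every unimodular value of the characteristic function of $f$ is an eigenvalue of $U$. Prescribing $U$ costs nothing in the integrability of $g$. For bounded $f$ we obtain $\|g\|_\infty\le(S_V+\varepsilon)\|f\|_\infty$, where $S_V$ is the Steinitz constant, and for $f\in L_p$ we obtain $g\in L_{p-1}$. We also determine all distributions that occur in the cohomology class of an integrable function.
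\end{abstract}
\maketitle

\section{Introduction}

Suppose that we are handed both a function $f$ on the unit interval and an ergodic transformation $U$. Is there a transformation $T$ isomorphic to $U$ for which the homological equation
\begin{equation}\label{ahe}
f=g\circ T-g
\end{equation}
has a solution $g$? In other words, can the values of $f$ be rearranged so as to form a coboundary for $U$? We give a complete answer for functions with values in a finite-dimensional space.

Throughout, $V$ is a finite-dimensional real normed space and $\lambda$ is the Lebesgue measure on $[0,1]$. An \emph{automorphism} is an invertible mod $0$ measure preserving transformation, and $T$ is \emph{isomorphic} to $U$ if $T=\varphi U\varphi^{-1}$ for an automorphism $\varphi$. All functions are measurable, and null sets are ignored.

Anosov \cite{Anosov} showed that an integrable $f$ satisfying \eqref{ahe} has mean zero. The converse problem, in which $T$ may be chosen freely, goes back to Kwapie\'n \cite{Kwapien}. His theorem states that every bounded real mean zero function has the form \eqref{ahe} with bounded $g$; complete proofs are in \cite{AR17} and \cite{BBS}. Adams and Rosenblatt \cite{AR23} treated unbounded real functions. They showed that an ergodic $T$ and a measurable $g$ exist exactly when $\int f^+d\lambda=\int f^-d\lambda$, and that one can have $g\in L_{p-1}$ when $f\in L_p$. For bounded vector-valued functions, Ber, Borst, Borst and Sukochev proved the following. The Steinitz constant $S_V$ is recalled in Section \ref{s:prelim}.

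\begin{Thm}[{\cite[Theorem 1.3]{BBBS}}]\label{t:old}
If $f\in L_\infty([0,1];V)$ has mean zero and $\varepsilon>0$, then \eqref{ahe} holds for some ergodic automorphism $T$ and some $g$ with $\|g\|_\infty\le(S_V+\varepsilon)\|f\|_\infty$.
\end{Thm}

In all of these results $T$ is built from $f$, and little can be said about its dynamics. The problem of finding $T$ in a given class of transformations is the subject of \cite{AR17}. It is shown there that $T$ can be weakly mixing if $f$ is real, bounded and not a step function. We know of no earlier result which produces a mixing $T$ for a general function of this kind. Some restriction is unavoidable: by a theorem of Hal\'asz \cite{Halasz}, if $\chi_{[0,\alpha]}-\alpha$ is a coboundary for $T$, then $e^{2\pi i\alpha}$ is an eigenvalue of $T$.

This leads to the question: \emph{does $f$ impose any condition on $T$ apart from eigenvalues?} We show that it does not.

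\begin{defi}
A $V$-valued function $f$ is \emph{balanced} if
\[
\int(\ell\circ f)^+=\int(\ell\circ f)^-\qquad\text{for every }\ell\in V^*,
\]
where both sides may be infinite. We also put
\[
\Lambda(f)=\{c\in\CC:\ e^{i\ell\circ f}=c\text{ a.e.\ for some }\ell\in V^*\}.
\]
\end{defi}

An integrable function is balanced exactly when it has mean zero. The set $\Lambda(f)$ consists of the values of modulus one of the characteristic function $\ell\mapsto\int e^{i\ell\circ f}d\lambda$. Our main result is the following.

\begin{Thm}\label{t:main}
Let $U$ be an ergodic automorphism of $[0,1]$ and let $f:[0,1]\to V$ be measurable. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f=g\circ T-g$ for some $T$ isomorphic to $U$ and some measurable $g$.
\item $f$ is balanced, and every element of $\Lambda(f)$ is an eigenvalue of $U$.
\end{enumerate}
\end{Thm}

In particular, a function which is a coboundary for one weakly mixing transformation is a coboundary for a copy of \emph{every} ergodic automorphism of $[0,1]$. The next theorem says that the choice of $U$ has no effect on the integrability of $g$ either.

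\begin{Thm}\label{t:size}
Let $U$ and $f$ satisfy the conditions of Theorem \ref{t:main}. In each of the following cases, \eqref{ahe} has a solution with $T$ isomorphic to $U$ and with $g$ as stated.
\begin{enumerate}[\rm(a)]
\item If $f\in L_\infty([0,1];V)$ and $\varepsilon>0$, then $\|g\|_\infty\le(S_V+\varepsilon)\|f\|_\infty$.
\item If $f\in L_p([0,1];V)$, where $1<p<\infty$, then $g\in L_{p-1}([0,1];V)$.
\item If $f=g_0\circ T_0-g_0$ for some automorphism $T_0$, ergodic or not, and some $g_0\in L_q([0,1];V)$, where $0<q<\infty$, then $g\in L_q([0,1];V)$.
\end{enumerate}
\end{Thm}

We shall see that $\Lambda(f)$ is a finitely generated group when $f$ is balanced. Hence a suitable $U$ always exists, for example the product of a Bernoulli shift with the ergodic rotation whose group of eigenvalues is $\Lambda(f)$. So our results contain Theorem \ref{t:old}, which is not used in the proofs, and they extend the existence theorems of \cite{AR23} to all finite dimensions.

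Coboundaries form the cohomology class of $0$, and the method applies to the class of any integrable function. Let $\sigma(f)$ be the set of essential values of $f$, fix $a\in\sigma(f)$, and let $H_f$ be the closed subgroup of $V$ generated by $\sigma(f)-a$. Then $a+H_f$ is the smallest closed coset containing $\sigma(f)$. We call $f$ \emph{nonlattice} if $H_f=V$.

\begin{Thm}\label{t:class}
Let $U$ be an ergodic automorphism of $[0,1]$, let $u\in L_1([0,1];V)$, and let $f:[0,1]\to V$ be measurable. There are an automorphism $\varphi$ and a measurable $g$ with
\[
f\circ\varphi=u+g\circ U-g
\]
if and only if $f-\int u\,d\lambda$ is balanced and there is a measurable $\theta:[0,1]\to V$ with
\begin{equation}\label{e:coset}
u+\theta\circ U-\theta\in a+H_f\quad\text{a.e.}
\end{equation}
\end{Thm}

Condition \eqref{e:coset} is void for nonlattice $f$. Thus the cohomology class of $u$ contains a function with any prescribed nonlattice distribution of the correct mean. We record two consequences.

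\begin{cor}\label{c:appl}
Let $U$ be an ergodic automorphism of $[0,1]$.
\begin{enumerate}[\rm(i)]
\item Let $u,f$ be positive functions with the same finite integral, and let $f$ be nonlattice. The special flow over $U$ with ceiling $u$ is isomorphic to a special flow over the same base $U$ whose ceiling is a rearrangement of $f$.
\item Let $f\in L_1([0,1];V)$ have mean zero, and let $E$ be a set of positive measure, however small, on which $f$ is nonlattice. Then $f\circ\varphi$ is a coboundary for $U$ for some automorphism $\varphi$ that is the identity outside $E$.
\end{enumerate}
\end{cor}

The proof can be summarized as follows. We cut the orbits of $U$ into finite columns and regard the points of the domain of $f$ as letters. We must write a word in each column so that every letter is used exactly once, and so that the sum of $f$ over any number of consecutive columns is small. Once this is done, Steinitz's lemma orders the letters inside each column.

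Section \ref{s:prelim} collects the tools. In Section \ref{s:pieces} we split the domain of a balanced function into sets on which it is bounded and has mean zero. In Section \ref{s:round} we construct random words whose sum is almost deterministic and whose expected content is prescribed exactly. Section \ref{s:fill} contains the main construction, which turns such random words into an isomorphism. The results above are deduced in Section \ref{s:proofs}.

\subsection{Relation to earlier techniques}
The constructions of \cite{Kwapien,AR17,BBS,AR23,BBBS} stack subsets of the domain of $f$ into towers whose heights are dictated by $f$. When $U$ is prescribed, the heights of the columns and the order in which they follow one another are dictated by $U$. The errors made in different columns must therefore cancel in an order that we cannot choose.

We correct each error in the next column of the same or a higher level. The correction changes the expected content of that column by a signed measure which depends \emph{linearly} on the error. The errors have mean zero, so the corrections cancel on average, and the distribution of $f$ is reproduced exactly. This is the main new point.

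Several other ingredients have a known source. The use of long blocks and summably small corrections is in the spirit of Rudolph's representation of ergodic flows under a two-valued ceiling \cite{Rudolph}, in which the base is allowed to change. The improvement of a function within its cohomology class goes back to Kochergin \cite{Kochergin}. Lemma \ref{l:tower} is an elementary relative of Alpern's multiple tower theorem \cite{Alpern}. Section \ref{s:pieces} is a multidimensional form of the matching of positive and negative values in \cite{AR23}; see also \cite{WW}. Rounding at a vertex of a polytope is the method of \cite{GS,BG}, and the use of the Steinitz constant inside columns is taken from \cite{BBBS}.

\subsection{Examples and limits of the results}
A bounded real function with infinitely many essential values is nonlattice, and so is a step function with values $1,\sqrt2,-\sqrt3$. For a nonlattice function $\Lambda(f)=\{1\}$, and the same holds whenever $0\in\sigma(f)$. If such an $f$ is bounded and has mean zero, we may take $U$ to be a Bernoulli shift. This gives a stationary sequence which is a factor of an independent sequence, has the distribution of $f$ as its marginal, and has uniformly bounded partial sums.

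For the function $f(t)=(\chi_{[0,\alpha]}(t)-\alpha,\ t-\frac12)$, singled out in \cite[Section 1.1]{BBBS}, we have $H_f=\ZZ\times\RR$. The ergodic systems that solve its homological equation are, up to isomorphism, exactly those with the eigenvalue $e^{2\pi i\alpha}$.

The exponent $p-1$ in Theorem \ref{t:size}(b) cannot be increased, even if $V=\RR$ and $T$ is an arbitrary ergodic automorphism \cite{AR23}. The restriction on the dimension is also needed: by \cite[Section 1.2]{BBBS}, a bounded mean zero function with values in a Hilbert space may admit no bounded solution for any $T$.

\section{Preliminaries}\label{s:prelim}

\subsection{A countable form of Lyapunov's theorem}
By a measure space we mean a standard Borel space with a finite non-atomic measure. Any two measure spaces of the same total measure are isomorphic mod $0$. For finitely many indices the next lemma is due to Dvoretzky, Wald and Wolfowitz \cite{DWW}. We prove it by Lindenstrauss's extreme point argument \cite{Lind}.

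\begin{lem}\label{l:lyap}
Let $(Y,\nu)$ be a measure space and let $(w_\alpha)$ be a countable family of non-negative functions with $\sum_\alpha w_\alpha=1$. For each $\alpha$ let $\mathcal F_\alpha\subset L_1(\nu)$ be a finite set of test functions. There is a partition $(Y_\alpha)$ of $Y$ such that
\[
Y_\alpha\subset\{w_\alpha>0\},\qquad \nu(Y_\alpha)=\int w_\alpha\,d\nu,\qquad
\int_{Y_\alpha}\Phi\,d\nu=\int\Phi w_\alpha\,d\nu\quad(\Phi\in\mathcal F_\alpha).
\]
\end{lem}

\begin{proof}
Add to $\mathcal F_\alpha$ the constant $1$ and the indicator of $\{w_\alpha=0\}$. Consider all families $(w'_\alpha)$ of non-negative functions whose finite subsums are at most $1$ and which satisfy $\int\Phi w'_\alpha\,d\nu=\int\Phi w_\alpha\,d\nu$ for $\Phi\in\mathcal F_\alpha$. Taking $\Phi=1$ shows that $\sum_\alpha w'_\alpha=1$. These families form a non-empty convex set, which is compact in the product of the weak$^*$ topologies of $L_\infty(\nu)$. Let $(w'_\alpha)$ be an extreme point.

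Suppose that $\alpha\ne\beta$ and that $w'_\alpha,w'_\beta\ge c>0$ on a set $E$ of positive measure. As $L_\infty(E)$ is infinite-dimensional, it contains a function $\psi\neq0$ with $|\psi|\le c$ which annihilates $\mathcal F_\alpha\cup\mathcal F_\beta$. Replacing $(w'_\alpha,w'_\beta)$ by $(w'_\alpha\pm\psi,w'_\beta\mp\psi)$ contradicts extremality. Hence the $w'_\alpha$ are the indicators of a partition.
\end{proof}

When we use a vector-valued test function, we mean its coordinates.

\subsection{Towers}
Let $U$ be an automorphism of $[0,1]$ and let $B$ meet almost every orbit. We write $r(x)$ for the first return time of $x\in B$ to $B$, and $Rx=U^{r(x)}x$ for the induced automorphism, which is ergodic if $U$ is. The \emph{columns} $\{x,Ux,\dots,U^{r(x)-1}x\}$, $x\in B$, partition $[0,1]$. For a function $u$ put $u_B(x)=\sum_{l<r(x)}u(U^lx)$. Then $\int_Br\,d\lambda=1$, and $\int_Bu_B\,d\lambda=\int u\,d\lambda$ for integrable $u$. If $u_B=z\circ R-z$, then $u=g\circ U-g$, where
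\begin{equation}\label{e:lift}
g(U^ix)=z(x)+\sum_{l=0}^{i-1}u(U^lx),\qquad x\in B,\ 0\le i<r(x).
\end{equation}

\begin{lem}\label{l:tower}
Let $U$ be ergodic, let $u\in L_1([0,1];V)$ have mean zero, and let $\lambda(D_0)>0$. Let $\tau_j,\eta_j,L_j$, $j\ge1$, be positive numbers with $\sum_j\tau_j=1$. There are a set $B\subset D_0$ and a partition $(B_j)_{j\ge1}$ of $B$ such that the return time $r$ to $B$ satisfies
\[
\int_{B_j}r\,d\lambda=\tau_j,\qquad\text{and}\qquad r\ge L_j,\quad\|u_B\|\le\eta_jr\quad\text{on }B_j.
\]
\end{lem}

\begin{proof}
We choose sets $D_0\supset D_1\supset\cdots$ of positive measure. By the ergodic theorem there are $N_j\ge L_j$ and a subset of $D_{j-1}$ of positive measure on which $\|\sum_{l<N}u\circ U^l\|\le\eta_jN$ for all $N\ge N_j$. Since $U$ is aperiodic, this subset contains a set $D_j$ of positive measure whose return time is at least $N_j$. For $i\ge j$, every column over $D_i$ is a union of columns over $D_j$.

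Put $p_j=\tau_j/(\tau_1+\dots+\tau_j)$. We construct independent sets $E_j$ of measure $p_j$ such that $E_j$ is a union of columns over $D_j$. Given $E_1,\dots,E_{j-1}$ and an atom $A$ of the algebra that they generate, let $\Phi_A(x)$ be the number of points of $A$ in the column over $x\in D_j$. Apply Lemma \ref{l:lyap} on $D_j$, with the constant weights $p_j,1-p_j$ and the test functions $\Phi_A$. The union $E_j$ of the columns over the first set of the partition satisfies $\lambda(E_j\cap A)=p_j\lambda(A)$ for all $A$, as required.

The sets $X_j=E_j\setminus\bigcup_{i>j}E_i$ are disjoint and have measure $p_j\prod_{i>j}(1-p_i)=\tau_j$, so they partition $[0,1]$. Each $X_j$ is a union of columns over $D_j$. Put $B_j=X_j\cap D_j$ and $B=\bigcup_jB_j$. The columns that make up the sets $X_j$ partition $[0,1]$, and $B$ is the set of their initial points. Hence they are exactly the columns over $B$, and the lemma follows.
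\end{proof}

\subsection{Closed subgroups}\label{ss:groups}
Let $G$ be a closed subgroup of a finite-dimensional real normed space. We use the classical description of such groups: the identity component $G_0$ is a linear subspace which is open in $G$, and $G/G_0$ is a lattice in $\Span(G)/G_0$. In particular, there is $\kappa>0$ such that all elements of $G$ of norm less than $\kappa$ lie in $G_0$. Since cosets of $G_0$ are closed and convex,
\begin{equation}\label{e:mean}
\text{a $G$-valued function with range of diameter $<\kappa$ has its mean in $G$.}
\end{equation}

\subsection{The Steinitz constant}
The constant $S_V$ is the least number such that every finite family in the unit ball of $V$ with sum zero has an ordering in which all partial sums have norm at most $S_V$. One has $S_V\le\dim V$ by \cite{GS}. For Euclidean norms the recent preprint \cite{OAI} gives $S_V=O(\sqrt{\dim V})$; our proofs use only that $S_V$ is finite.

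\begin{lem}\label{l:steinitz}
A finite family of vectors of norm at most $M$ with sum $s$ has an ordering in which all partial sums have norm at most $S_V\max(M,\|s\|)+\|s\|$.
\end{lem}

\begin{proof}
Adjoin $-s$, order the resulting family by the definition of $S_V$, and delete $-s$.
\end{proof}

\section{Decomposition into bounded mean zero pieces}\label{s:pieces}

For Theorem \ref{t:size}(c) we need letters that occupy several places in a column. In all other applications the length $n$ below is identically $1$.

\begin{defi}
An \emph{alphabet} is a measure space $(Y,\nu)$ together with functions $f:Y\to V$ and $n:Y\to\NN=\{1,2,\dots\}$ such that $\int n\,d\nu=1$. We write $F=(f,n)$ and give $V\times\RR$ the norm $\|(v,t)\|=\|v\|+|t|$. A \emph{piece} is a set $Z\subset Y$, possibly empty, such that $F$ is bounded on $Z$ and $\int_Zf\,d\nu=0$.
\end{defi}

An alphabet is fixed until the end of Section \ref{s:fill}.

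\begin{lem}\label{l:tilt}
Let $Z$ be a piece of positive measure and $V_0=\Span\sigma(f|_Z)$. Then $\Span\sigma(F|_Z)=V_0\times\RR$. Moreover, there are a constant $C_0>0$ and functions $\psi_v$ vanishing outside $Z$, which depend linearly on $v\in V_0$, such that
\[
|\psi_v|\le C_0\|v\|,\qquad\int F\psi_v\,d\nu=(v,0).
\]
\end{lem}

\begin{proof}
Consider the map $\psi\mapsto\int_ZF\psi\,d\nu$ on $L_\infty(Z)$. A functional annihilates its range exactly when it annihilates $F$ almost everywhere on $Z$. So the range is $\Span\sigma(F|_Z)$. It projects onto $V_0$, and a constant $\psi$ shows that it contains $(0,1)$. It therefore equals $V_0\times\RR$, and we take a linear right inverse.
\end{proof}

\begin{lem}\label{l:pieces}
If $f$ is balanced, then $Y$ is a countable disjoint union of pieces.
\end{lem}

\begin{proof}
The function $f$ is still balanced on the complement of a piece, and the normalization of $n$ plays no role here. So it suffices to find a piece of measure at least $\nu(Y)/2$ and to iterate. Put $A_N=\{\|F\|\le N\}$ and fix $M$ with $\nu(A_M)\ge\frac23\nu(Y)$. If $f=0$, take $A_M$. Otherwise we may assume that $\sigma(f)$ spans $V$.

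Let $\mathcal W$ be the convex set of functions $0\le w\le1$ which vanish outside some $A_N$ and satisfy $\int w\,d\nu\ge\nu(Y)/2$. Suppose that $\int fw\,d\nu\ne0$ for all $w\in\mathcal W$. By separation in finite dimensions, there is a non-zero $\ell\in V^*$ with $\int(\ell\circ f)w\,d\nu\ge0$ for all $w\in\mathcal W$. For $N\ge M$, let $w$ equal $\frac34\chi_{A_M}$ on $\{\ell\circ f\ge0\}$ and $\chi_{A_N}$ elsewhere. Then $w\in\mathcal W$, and letting $N\to\infty$ gives
\[
\int(\ell\circ f)^-d\nu\le\frac34\int_{A_M}(\ell\circ f)^+d\nu<\infty.
\]
Since $f$ is balanced, this forces $\ell\circ f=0$, a contradiction. Hence $\int fw\,d\nu=0$ for some $w\in\mathcal W$, vanishing outside $A_N$, say. Lemma \ref{l:lyap}, with the weights $w,1-w$ and the test function $f\chi_{A_N}$, gives the required piece.
\end{proof}

Under a moment assumption we can also control the sizes of the pieces.

\begin{lem}\label{l:moments}
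Let $0<q<\infty$. Suppose that $\int(n+\|f\|)\|f\|^qd\nu<\infty$ and $\int f\,d\nu=0$. There are a partition of $Y$ into pieces $Z_j$ and an increasing sequence $(M_j)$ such that $\|f\|\le M_j$ on $Z_j$ and
\[
\sum_jM_j^q\int_{Z_j}n\,d\nu<\infty.
\]
\end{lem}

\begin{proof}
A sufficiently large finite union $Z$ of pieces from Lemma \ref{l:pieces} is a piece of positive measure with $\Span\sigma(f|_Z)=\Span\sigma(f)$. Take $\psi_v$ and $C_0$ from Lemma \ref{l:tilt}. Choose $N_j\uparrow\infty$ so that
\[
\int_{\{n>N_{j-1}\}}(n+\|f\|)\,d\nu\le2^{-j(q+1)},\qquad j\ge1.
\]
Put $A_j=\{\|f\|\le2^j,\ n\le N_j\}$, $D_j=A_j\setminus A_{j-1}$ and $b_j=\int_{D_j}f\,d\nu$. The functions $\beta_j=C_0\|b_j\|\chi_Z-\psi_{b_j}$ satisfy
\[
0\le\beta_j\le2C_0\|b_j\|\chi_Z,\qquad\int f\beta_j\,d\nu=-b_j,\qquad\int n\beta_j\,d\nu\le C_0\|b_j\|.
\]
Choose $j_0$ with $Z\subset A_{j_0}$ and $2C_0\sum_{j>j_0}\|b_j\|\le1$, and set
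\[
w_{j_0}=\chi_{A_{j_0}}-\sum_{j>j_0}\beta_j,\qquad w_j=\chi_{D_j}+\beta_j\quad(j>j_0).
\]
These functions are non-negative, their sum is $1$, and $w_j$ vanishes outside $A_j$. We have $\int fw_j\,d\nu=0$ for $j>j_0$, and hence also for $j=j_0$. Lemma \ref{l:lyap} with the test function $F$ gives a partition into pieces $Z_j\subset A_j$, $j\ge j_0$, such that
\[
\int_{Z_j}n\,d\nu\le(1+C_0)\int_{D_j}(n+\|f\|)\,d\nu,\qquad j>j_0.
\]
At each point of $D_j$ either $\|f\|>2^{j-1}$ or $n>N_{j-1}$. Therefore
\[
\sum_{j\ge1}2^{jq}\int_{D_j}(n+\|f\|)\,d\nu\le2^q\int(n+\|f\|)\|f\|^qd\nu+\sum_{j\ge1}2^{-j}<\infty,
\]
and we may take $M_j=2^j$.
\end{proof}

\section{A rounding lemma}\label{s:round}

Let $G\subset V\times\ZZ$ be the closed subgroup generated by $\sigma(F)$. Put $W=\Span(G)$ and $d=\dim W$, and take $G_0$ and $\kappa$ from Section \ref{ss:groups}. After removing a null set, $F$ takes all its values in $G$.

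\begin{defi}
A set $Y'\subset Y$ is \emph{$\varepsilon$-rich} if the group generated algebraically by $\sigma(F|_{Y'})$ contains a basis $e_1,\dots,e_d$ of $W$ such that, with $s=\dim G_0$,
\[
G=\RR e_1+\dots+\RR e_s+\ZZ e_{s+1}+\dots+\ZZ e_d,\qquad\|e_1\|+\dots+\|e_s\|\le\varepsilon.
\]
\end{defi}

\begin{lem}\label{l:rich}
If the sets $Y^j$ increase to $Y$ and $\varepsilon>0$, then $Y^j$ is $\varepsilon$-rich for all large $j$.
\end{lem}

\begin{proof}
The groups generated by $\sigma(F|_{Y^j})$ increase to a dense subgroup $\Gamma$ of $G$. As $G_0$ is open in $G$, the group $\Gamma\cap G_0$ is dense in $G_0$, and $\Gamma$ meets every coset of $G_0$ in $G$. So $\Gamma$ contains an arbitrarily short basis of $G_0$, and also representatives of a basis of the lattice $G/G_0$. These finitely many vectors lie in the $j$-th group for all large $j$.
\end{proof}

It is convenient at first to specify letters only approximately. A \emph{$\delta$-cell} is a probability measure $\rho\ll\nu$ carried by a set whose image under $F$ has diameter less than $\delta$. Its value is $F(\rho)=\int F\,d\rho$. By \eqref{e:mean}, $F(\rho)\in G$ when $\delta\le\kappa$. For a finite list $\LL=(\rho_1,\dots,\rho_N)$ of cells, with repetitions allowed, we write
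\[
[\LL]=\rho_1+\dots+\rho_N,\qquad F(\LL)=F(\rho_1)+\dots+F(\rho_N).
\]
To \emph{round} a real number $t$ means to replace it by the random integer in $\{\lfloor t\rfloor,\lceil t\rceil\}$ with mean $t$.

\begin{lem}[Rounding]\label{l:round}
Let $Y'$ be an $\varepsilon$-rich set on which $F$ is bounded. There are a finite family $\mathcal C$ of subsets of $Y'$ of positive measure and an integer $K$ with the following property. Let $\mu\ll\nu$ be a finite positive measure on $Y'$ such that
\[
\int F\,d\mu\in G\qquad\text{and}\qquad\mu(C)\ge K\quad\text{for all }C\in\mathcal C.
\]
Then for every $\delta\in(0,\kappa]$ there is a random list $\LL$ of $\delta$-cells, with finitely many possible outcomes, such that $\EE[\LL]=\mu$ and, for every outcome,
\[
\Big\|F(\LL)-\int F\,d\mu\Big\|\le2\varepsilon.
\]
\end{lem}

\begin{proof}
Let $\|F\|\le M$ on $Y'$. Write the basis given by richness as $e_i=\sum_{l=1}^mb_{il}v_l$, with integers $b_{il}$ and distinct $v_1,\dots,v_m\in\sigma(F|_{Y'})$. Choose $K\in\NN$ such that $|\sum_ik_ib_{il}|\le K$ for all $l$ whenever $\|\sum_i\zeta_ie_i\|\le dM$ and $|k_i-\zeta_i|\le1$ for all $i$. Let $\mathcal C$ consist of the sets
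\[
C_l=\{y\in Y':\ \|F(y)-v_l\|<\eta\},\qquad l=1,\dots,m,
\]
where $\eta>0$ is so small that these sets are disjoint, $2\eta<\kappa$, and $3Km\eta\le\varepsilon$.

Given $\mu$, put $\pi_l=\mu|_{C_l}/\mu(C_l)$ and $\mu'=\mu-K\sum_l\pi_l\ge0$. Each $\pi_l$ is a $\kappa$-cell, so $\int F\,d\mu'\in G$. We first represent $\mu'$ with a bounded error, and then use the reserve $K\sum_l\pi_l$ to correct that error.

Partition $Y'$ into finitely many sets whose images under $F$ have diameter less than $\delta$. This expresses $\mu'$ as a finite sum $\sum_ca_c\rho_c$ with $a_c>0$ and $\delta$-cells $\rho_c$. The point $(a_c)$ lies in the polytope
\[
\Big\{(t_c):\ \lfloor a_c\rfloor\le t_c\le\lfloor a_c\rfloor+1,\quad\sum_ct_cF(\rho_c)=\int F\,d\mu'\Big\},
\]
so it is the mean of a random vertex. At a vertex, the vectors $F(\rho_c)$ for which $t_c\notin\ZZ$ are linearly independent, so there are at most $d$ of them. Round the coordinates of the random vertex, and let $\LL'$ contain each $\rho_c$ the resulting number of times. Then $\EE[\LL']=\mu'$, and $\zeta=F(\LL')-\int F\,d\mu'$ satisfies
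\[
\zeta\in G,\qquad\EE\zeta=0,\qquad\|\zeta\|\le dM.
\]

Write $\zeta=\sum_i\zeta_ie_i$. Conditionally on $\LL'$, round each $\zeta_i$ to an integer $k_i$. Since $\zeta\in G$, we have $k_i=\zeta_i$ for $i>s$. The integers $N_l=\sum_ik_ib_{il}$ therefore satisfy
\[
|N_l|\le K,\qquad\EE N_l=0,\qquad\Big\|\zeta-\sum_lN_lv_l\Big\|=\Big\|\sum_{i\le s}(\zeta_i-k_i)e_i\Big\|\le\varepsilon.
\]
Each $\pi_l$ is a finite convex combination of $\delta$-cells carried by $C_l$. For every $l$, append to $\LL'$ a further $K-N_l$ cells, drawn independently according to this combination. The resulting list $\LL$ satisfies $\EE[\LL]=\mu'+K\sum_l\pi_l=\mu$. The values of the at most $2K$ cells appended for the index $l$ are within $\eta$ of $v_l$, and so is $F(\pi_l)$. Hence $F(\LL)-\int F\,d\mu$ differs from $\zeta-\sum_lN_lv_l$ by at most $3Km\eta\le\varepsilon$.
\end{proof}

\section{Filling the columns of a prescribed transformation}\label{s:fill}

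\begin{defi}
Let $B\subset[0,1]$ and $Y'\subset Y$. A \emph{filling of $B$ by $Y'$} assigns measurably to each $x\in B$ a finite word $\yy(x)=(y_1(x),\dots,y_{N(x)}(x))$ in such a way that $(x,i)\mapsto y_i(x)$ is an isomorphism of
\[
\{(x,i)\in B\times\NN:\ i\le N(x)\},
\]
with the product of $\lambda$ and the counting measure, onto $(Y',\nu)$. We write $F(\yy(x))=\sum_iF(y_i(x))$.
\end{defi}

A filling remains a filling if the letters of each word are permuted in a measurable way.

\begin{Thm}\label{t:fill}
Let $Y$ be partitioned into pieces $Z_1,Z_2,\dots$, and let $0\le\omega_1\le\omega_2\le\cdots$ satisfy $\sum_j\omega_j\int_{Z_j}n\,d\nu<\infty$. Let $U$ be an ergodic automorphism of $[0,1]$, let $u\in L_1([0,1];V)$ have mean zero, and let $\theta:[0,1]\to V$ satisfy
\[
(u+\theta\circ U-\theta,\,1)\in G\quad\text{a.e.}
\]
Then for every $\varepsilon\in(0,1]$ there are a set $B$ of positive measure, with return time $r$ and induced automorphism $R$, a filling $\yy$ of $B$ by $Y$, and a function $z:B\to V$ with $\|z\|_\infty\le\varepsilon$, such that
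\begin{equation}\label{e:fill}
F(\yy(x))=\big(u_B(x)+z(Rx)-z(x),\ r(x)\big),\qquad x\in B.
\end{equation}
Moreover, if $j(x)$ is the largest $j$ such that $Z_j$ contains a letter of $\yy(x)$, then
\begin{equation}\label{e:weight}
\int_Br(x)\,\omega_{j(x)}\,d\lambda(x)<\infty.
\end{equation}
\end{Thm}

\begin{proof}
Put $\varepsilon_k=2^{-k-3}\varepsilon$, so that $\sum_{k\ge1}4\varepsilon_k=\varepsilon/2$.

\medskip
1) \emph{Choice of the constants.} By Lemma \ref{l:rich} we may assume that $Z_1$ is $\varepsilon_1$-rich, after merging finitely many initial pieces and giving their union the largest of their weights $\omega_j$. Put $Y^j=Z_1\cup\dots\cup Z_j$ and $Y^0=\emptyset$. Choose $1=J_1<J_2<\cdots$ such that $Y^{J_k}$ is $\varepsilon_k$-rich. We say that $j$ has \emph{level} $k$ if $J_k\le j<J_{k+1}$. For such $j$, let $\mathcal C_j$ and $K_j$ be given by Lemma \ref{l:round} for the set $Y^j$ and the number $\varepsilon_k$.

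Put $\gamma_j=2^{-j}/(1+\omega_j)$ and
\[
\beta_j=\gamma_j\chi_{Y^{j-1}}+\Big(1-\sum_{l>j}\gamma_l\Big)\chi_{Z_j},\qquad\tau_j=\int n\beta_j\,d\nu.
\]
Then $\sum_j\beta_j=1$, $\int f\beta_j\,d\nu=0$, and $\beta_j\ge\gamma_j$ on $Y^j$. Also $0<\tau_j\le\gamma_j+\int_{Z_j}n\,d\nu$. Hence
\begin{equation}\label{e:tau}
\sum_j\tau_j=1,\qquad\sum_j\omega_j\tau_j<\infty.
\end{equation}

Apply Lemma \ref{l:tilt} to $Z_1$. By richness $\sigma(F|_{Z_1})$ spans $W$, so $W=V_0\times\RR$. For $\xi=(v,t)\in W$ define
\[
P_j(\xi)=t\beta_j/\tau_j+\psi_v.
\]
This is a bounded function on $Y$ which vanishes outside $Y^j$. It depends linearly on $\xi$, and $\int FP_j(\xi)\,d\nu=\xi$. With $\eta_j=\gamma_j/(2C_0)$ we have
\begin{equation}\label{e:pos}
P_j(v,t)\ge t\gamma_j/2\ \text{ on }Y^j\qquad\text{whenever }\|v\|\le\eta_jt.
\end{equation}
Choose $L_j$ so that $\eta_jL_j\ge4$ and $L_j\gamma_j\nu(C)\ge2K_j$ for all $C\in\mathcal C_j$.

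\medskip
2) \emph{The columns and their letters.} After subtracting a constant from $\theta$, the set $D_0=\{\|\theta\|\le\varepsilon/2\}$ has positive measure. Lemma \ref{l:tower}, applied with $\tau_j$, $\eta_j/2$ and $L_j$, gives $B=\bigcup_jB_j\subset D_0$. On $B$ put $h=u_B+\theta\circ R-\theta$. This function is integrable and has mean zero. Summing the hypothesis on $\theta$ along a column shows that $(h,r)\in G$. Furthermore,
\begin{equation}\label{e:slack}
\|h\|+1\le\eta_jr/2+2\le\eta_jr\qquad\text{on }B_j.
\end{equation}

Let $c_j=\int_{B_j}(h,r)\,d\lambda=(b_j,\tau_j)$, and put $w_j=P_j(c_j)=\beta_j+\psi_{b_j}$. Since $\sum_jb_j=0$, we have $\sum_jw_j=1$. By \eqref{e:pos} and \eqref{e:slack}, $w_j$ is bounded below by a positive constant on $Y^j$, and it vanishes elsewhere. Apply Lemma \ref{l:lyap} with the weights $w_j$ and with the following test functions on $Y^j$:
\[
FP_j(\xi)/w_j\quad(\xi\text{ in a basis of }W),\qquad\chi_C/w_j\quad(C\in\mathcal C_j).
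\]
We obtain a partition of $Y$ into sets $Y_j\subset Y^j$. The set $Y_j$ will fill $B_j$. Define signed measures
\[
\mu_j(\xi)=\frac{P_j(\xi)}{w_j}\,\nu|_{Y_j},\qquad\xi\in W.
\]
The map $\mu_j$ is linear, and
\begin{equation}\label{e:mu}
\int F\,d\mu_j(\xi)=\xi,\qquad\mu_j(c_j)=\nu|_{Y_j}.
\end{equation}
Call $\xi=(v,t)$ \emph{$j$-admissible} if $\xi\in G$, $t\ge L_j$ and $\|v\|\le\eta_jt$. In that case $\mu_j(\xi)\ge0$ by \eqref{e:pos}, and for $C\in\mathcal C_j$
\[
\mu_j(\xi)(C)\ge\frac{t\gamma_j}2\int_{Y_j}\frac{\chi_C}{w_j}\,d\nu=\frac{t\gamma_j}2\,\nu(C)\ge K_j.
\]
So Lemma \ref{l:round} applies to $\mu_j(\xi)$ for every $j$-admissible $\xi$.

\medskip
3) \emph{The inductive statement.} A point of $B_j$ is said to have \emph{type} $j$, and its level is the level of $j$. As $R$ is ergodic, almost every $R$-orbit visits every $B_j$ infinitely often in both directions.

We define the words by induction on the level. Suppose that they are defined at all points of level at most $k$. At such points put
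\[
\err(x)=F(\yy(x))-(h(x),r(x))\in G.
\]
For an arbitrary $x\in B$, let $m_k(x)\ge0$ be the largest $m$ such that $R^{-1}x,\dots,R^{-m}x$ all have level at most $k$, and put
\[
z_k(x)=\sum_{t=1}^{m_k(x)}\err(R^{-t}x)\in G.
\]
In particular $z_0=0$. We shall arrange that
\begin{itemize}
\item[(A$_k$)] $\yy$ is a filling of $B_j$ by $Y_j$ for every $j$ of level $k$;
\item[(B$_k$)] $\|z_k-z_{k-1}\|\le4\varepsilon_k$ on $B$;
\item[(C$_k$)] $\int_{B_j}z_k\,d\lambda=0$ for every $j$ of level greater than $k$.
\end{itemize}
Statement (C$_0$) is trivial. Let $k\ge1$ and assume that all lower levels have been treated. Then $\|z_{k-1}\|\le\frac12$. Note that an element of $G$ of norm less than $1$ has last coordinate zero.

\medskip
4) \emph{Random lists of level $k$.} Let $x$ have level greater than $k$. Among the points $R^{-m_k(x)}x,\dots,R^{-1}x$, let $x_1,\dots,x_p$ be those of level $k$, in their order along the orbit. Let $j_i$ be the type of $x_i$, and put
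\[
\xi_i(x)=(h(x_i),r(x_i))-z_{k-1}(x_i)\in G.
\]
This is the sum that the word at $x_i$ must have in order to cancel the errors of the lower levels just before it. Every point of level $k$ is of the form $x_i$ for exactly one pair $(x,i)$.

Partition the set of points of level greater than $k$ into countably many \emph{classes} of positive measure, so that on each class
\begin{itemize}
\item the type of $x$, the number $m_k(x)$, and the types and return times of the points $R^{-t}x$, $1\le t\le m_k(x)$, are constant;
\item the range of each $\xi_i$, $1\le i\le p$, has diameter less than $\min(\kappa,\varepsilon_k/p)$.
\end{itemize}
Fix a class $Q$ with $p\ge1$. On $Q$ we have $x_i=R^{-t_i}x$ and $r(x_i)=r_i$ with constants $t_i,r_i$. Let $\bar\xi_i$ be the mean of $\xi_i$ over $Q$. By \eqref{e:mean} and \eqref{e:slack},
\begin{equation}\label{e:xibar}
\bar\xi_i=(\bar v_i,r_i)\in G,\qquad r_i\ge L_{j_i},\qquad\|\bar v_i\|\le\eta_{j_i}r_i-\tfrac12.
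\end{equation}

Put $\delta=\min(\kappa,\varepsilon_k/(r_1+\dots+r_p))$ and $\zeta_0=0$. We construct in succession random lists $\LL_i$ of $\delta$-cells, and random vectors $\zeta_i\in G$ with $\|\zeta_i\|\le2\varepsilon_k$ and $\EE\zeta_i=0$. By \eqref{e:xibar}, the vector $\bar\xi_i-\zeta_{i-1}$ is $j_i$-admissible. Conditionally on $\LL_1,\dots,\LL_{i-1}$, let $\LL_i$ be the random list given by Lemma \ref{l:round} for the measure $\mu_{j_i}(\bar\xi_i-\zeta_{i-1})$, and put
\[
\zeta_i=F(\LL_i)-(\bar\xi_i-\zeta_{i-1}).
\]
By that lemma and \eqref{e:mu}, $\zeta_i$ has the stated properties. The definition of $\zeta_i$ and the linearity of $\mu_{j_i}$ give
\begin{equation}\label{e:random}
\sum_{l\le i}\big(F(\LL_l)-\bar\xi_l\big)=\zeta_i,\qquad
\EE[\LL_i]=\mu_{j_i}(\bar\xi_i-\EE\zeta_{i-1})=\mu_{j_i}(\bar\xi_i).
\end{equation}
The last coordinate of $F(\LL_i)$ is $r_i$. Since $n\ge1$, the list $\LL_i$ has at most $r_i$ cells.

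\medskip
5) \emph{Removing the randomness.} The sequence $(\LL_1,\dots,\LL_p)$ has finitely many outcomes $o$ of positive probability. Split $Q$ into sets $Q_o$ whose measures are proportional to these probabilities. Do this for every class with $p\ge1$.

A \emph{slot} $\alpha$ consists of a class $Q$, an outcome $o$, an index $i\le p$, and a position in the list $\LL_i$ for that outcome. Its type is $j_i$. Let $\rho_\alpha$ be the cell in that position, and put $A_\alpha=R^{-t_i}Q_o$.

Fix $j$ of level $k$. The sets $R^{-t_i}Q$, taken over all pairs $(Q,i)$ with $j_i=j$, partition $B_j$. Using \eqref{e:random}, then (C$_{k-1}$), and then \eqref{e:mu}, we obtain
\begin{align*}
\sum_{\alpha\text{ of type }j}\lambda(A_\alpha)\rho_\alpha
&=\sum_{(Q,i):\,j_i=j}\lambda(Q)\,\mu_j(\bar\xi_i)\\
&=\mu_j\Big(\int_{B_j}\big((h,r)-z_{k-1}\big)\,d\lambda\Big)=\mu_j(c_j)=\nu|_{Y_j}.
\end{align*}
Here the series $\sum\lambda(Q)\bar\xi_i$ converges absolutely in the finite-dimensional space $W$, so it may be interchanged with $\mu_j$.

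We can therefore apply Lemma \ref{l:lyap} on $Y_j$, with the weights $\lambda(A_\alpha)\,d\rho_\alpha/d\nu$ and the test function $F$. It gives a partition of $Y_j$ into sets $Y_\alpha$ such that
\begin{equation}\label{e:slots}
\nu(Y_\alpha)=\lambda(A_\alpha),\quad\int_{Y_\alpha}F\,d\nu=\lambda(A_\alpha)F(\rho_\alpha),\quad\|F-F(\rho_\alpha)\|\le\delta\ \text{ on }Y_\alpha,
\end{equation}
where $\delta$ is the number attached to the class of $\alpha$. Choose isomorphisms $\varphi_\alpha:A_\alpha\to Y_\alpha$. For $x'\in B_j$, the slots with $x'\in A_\alpha$ are the positions of a single list. We let $\yy(x')$ be the word formed by the corresponding letters $\varphi_\alpha(x')$. As the sets $Y_\alpha$ partition $Y_j$, statement (A$_k$) holds.

\medskip
6) \emph{The errors.} For $x$ in a class $Q$ and $0\le i\le p$ put
\[
\Delta_i(x)=\sum_{l=1}^i\big(F(\yy(x_l))-\xi_l(x)\big)=\sum_{l=1}^i\big(z_{k-1}(x_l)+\err(x_l)\big).
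\]
For $i\ge1$, the last expression is the sum of $\err$ along the orbit from $R^{-m_k(x)}x$ to $x_i$. Thus $\Delta_i(x)=z_k(Rx_i)$.

On $Q_o$ we compare $\Delta_i$ with the value of $\zeta_i$ in \eqref{e:random}. Replacing the letters by their cells changes $\Delta_i$ by at most $\delta(r_1+\dots+r_p)\le\varepsilon_k$. Replacing all $\xi_l(x)$ by $\bar\xi_l$ changes it by at most $\varepsilon_k$. Hence $\|\Delta_i\|\le4\varepsilon_k$. By \eqref{e:slots} and the definition of $\bar\xi_l$, neither replacement changes the integral over $Q$. Hence
\begin{equation}\label{e:meanzero}
\int_Q\Delta_p\,d\lambda=\lambda(Q)\,\EE\zeta_p=0.
\end{equation}
For a class with $p=0$ this integral vanishes trivially.

Now let $x'\in B$ be arbitrary, and let $x''$ be the first point of level at least $k$ in the sequence $R^{-1}x',R^{-2}x',\dots$. If $x''$ has level greater than $k$, then $z_k(x')=z_{k-1}(x')$. If it has level $k$, then $z_k(x')-z_{k-1}(x')=z_k(Rx'')$, which is one of the values $\Delta_i(x)$. This proves (B$_k$). It also shows that $z_k-z_{k-1}=\Delta_p$ on each class. For $j$ of level greater than $k$ the set $B_j$ is a union of classes, so (C$_k$) follows from (C$_{k-1}$) and \eqref{e:meanzero}. The induction is complete.

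\medskip
7) \emph{Conclusion.} By the statements (A$_k$), $\yy$ is a filling of $B$ by $Y$. By the statements (B$_k$), the functions $z_k$ converge uniformly to a function $(z_\infty,0)$ with $\|z_\infty\|_\infty\le\varepsilon/2$. If $x$ has level at most $k$, then $z_k(Rx)=z_k(x)+\err(x)$. Letting $k\to\infty$ gives
\[
F(\yy(x))=\big(h(x)+z_\infty(Rx)-z_\infty(x),\ r(x)\big).
\]
This is \eqref{e:fill} with $z=z_\infty+\theta|_B$, and $\|z\|_\infty\le\varepsilon$. Finally $j(x)\le j$ on $B_j$, because $Y_j\subset Y^j$. So \eqref{e:weight} follows from \eqref{e:tau}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:class}]
Subtracting $\int u\,d\lambda$ from both $u$ and $f$, we may assume that $u$ has mean zero.

Suppose that $f\circ\varphi=u+g\circ U-g$. Then \eqref{e:coset} holds with $\theta=g$. Let $\ell\in V^*$ be such that at least one of $(\ell\circ f)^\pm$ is integrable. The ergodic averages of $\ell\circ(f\circ\varphi-u)$ converge almost everywhere to $\int\ell\circ f\,d\lambda\in[-\infty,\infty]$. They are equal to $\ell\circ(g\circ U^N-g)/N$, which tends to zero in measure. Hence $\int\ell\circ f\,d\lambda=0$, and $f$ is balanced.

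For the converse, take the alphabet $([0,1],\lambda)$ with the function $f$ and with $n=1$. Its group $G$ contains $(a+H_f)\times\{1\}$. By Lemma \ref{l:pieces} we may apply Theorem \ref{t:fill}, with all $\omega_j=0$. The word $\yy(x)$ has exactly $r(x)$ letters, so
\begin{equation}\label{e:phi}
\varphi(U^ix)=y_{i+1}(x),\qquad x\in B,\ 0\le i<r(x),
\end{equation}
defines an automorphism of $[0,1]$. By \eqref{e:fill} we have $(f\circ\varphi-u)_B=z\circ R-z$. By \eqref{e:lift}, $f\circ\varphi-u$ is a coboundary for $U$.
\end{proof}

In the next two proofs we use the fact that $f\circ\varphi=\tilde g\circ U-\tilde g$ is equivalent to \eqref{ahe} with $T=\varphi U\varphi^{-1}$ and $g=\tilde g\circ\varphi^{-1}$.

\begin{proof}[Proof of Theorem \ref{t:main}]
If (i) holds, then $f$ is balanced by Theorem \ref{t:class}. If moreover $e^{i\ell\circ f}=c$, then $e^{i\ell\circ g}$ is an eigenfunction of $T$ with eigenvalue $c$. This gives (ii).

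Assume (ii). By Theorem \ref{t:class} it suffices to find $\theta$ with
\begin{equation}\label{e:theta}
\theta\circ U-\theta\in a+H_f.
\end{equation}
Put $V_0=\Span\sigma(f)$. If $\ell\in V^*$ vanishes on $H_f$, then $\ell\circ f$ is constant, and this constant is zero because $f$ is balanced. So $H_f$ spans $V_0$. By Section \ref{ss:groups} there are linearly independent $\ell_1,\dots,\ell_m\in V_0^*$, with $m\ge0$, such that
\[
H_f=\{v\in V_0:\ \ell_j(v)\in2\pi\ZZ\text{ for }j=1,\dots,m\}.
\]
The function $e^{i\ell\circ f}$ is constant exactly when $\ell|_{V_0}$ is an integer combination of the $\ell_j$. Hence $\Lambda(f)$ is the group generated by the numbers $e^{i\ell_j(a)}$. By (ii) and ergodicity, $U$ has an eigenfunction of the form $e^{i\theta_j}$, with $\theta_j$ real, for the eigenvalue $e^{i\ell_j(a)}$. Choose a measurable $\theta:[0,1]\to V_0$ with $\ell_j\circ\theta=\theta_j$ for all $j$. Then $\ell_j(\theta\circ U-\theta-a)\in2\pi\ZZ$ for all $j$, which is \eqref{e:theta}.
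\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}]
We always apply Theorem \ref{t:fill} with $u=0$ and with $\theta$ from \eqref{e:theta}. We then reorder each word by Lemma \ref{l:steinitz}, applied to the $V$-components of the values of its letters. Taking the lexicographically first suitable permutation makes this measurable.

(a) We may assume that $f\ne0$. Take the alphabet $([0,1],\lambda)$ with $n=1$, which is a single piece, and apply Theorem \ref{t:fill} with $\varepsilon'=\min(1,\|f\|_\infty/2,\varepsilon\|f\|_\infty/3)$. The sum of $f$ over each word has norm at most $2\varepsilon'\le\|f\|_\infty$. After reordering, define $\varphi$ by \eqref{e:phi}. The solution $\tilde g$ given by \eqref{e:lift} satisfies
\[
\|\tilde g\|_\infty\le\varepsilon'+S_V\|f\|_\infty+2\varepsilon'\le(S_V+\varepsilon)\|f\|_\infty.
\]

(b) Take the same alphabet, with the pieces and the numbers $M_j$ given by Lemma \ref{l:moments} for $q=p-1$. Apply Theorem \ref{t:fill} with $\omega_j=M_j^q$ and $\varepsilon=1$, and proceed as in (a). On the column over $x$ we get $\|\tilde g\|\le S_V(M_{j(x)}+2)+3$. By \eqref{e:weight}, $\tilde g\in L_q$.

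(c) Here the letters will be segments of orbits of $T_0$. We first normalize $g_0$. Fix a dense sequence in $V$. For $y\in[0,1]$, let $c(y)$ be the first term $v$ of this sequence such that
\[
\inf_{i\in\ZZ}\|g_0(T_0^iy)-v\|<1\qquad\text{and}\qquad\|v\|\le\inf_{i\in\ZZ}\|g_0(T_0^iy)\|+1.
\]
The function $c$ is $T_0$-invariant, and $\|c\|\le\|g_0\|+1$. Replacing $g_0$ by $g_0-c$, we may assume that $A=\{\|g_0\|<1\}$ meets every orbit of $T_0$. The $T_0$-columns over $A$ then partition $[0,1]$.

Next we break a few of these columns into single points. Let $O_1,O_2,\dots$ be the members of a countable base of $V$ that meet $\sigma(f)$. For each $i$ there are $N_i\in\NN$ and a set $D_i\subset f^{-1}(O_i)$ of positive measure such that every column meeting $D_i$ has at most $N_i$ points and satisfies $\|g_0\|\le N_i$. Shrink $D_i$ so that $0<\lambda(D_i)\le2^{-i}N_i^{-q-2}$. Let $D$ be the union of all columns that meet $\bigcup_iD_i$. Then $\int_D\|g_0\|^{q+1}d\lambda\le1$.

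Put $Y=A\cup D$ and $\nu=\lambda|_Y$. Let $n$ be the return time of $T_0$ to $Y$, let $T_Y$ be the induced automorphism, and put
\[
f_Y=\sum_{i<n}f\circ T_0^i=g_0\circ T_Y-g_0.
\]
With the functions $f_Y$ and $n$, the space $Y$ is an alphabet. Since $g_0\in L_{q+1}(Y;V)$, the function $f_Y$ lies in $L_{q+1}$ and has mean zero. On $D$ we have $n=1$ and $f_Y=f$, while on $Y\setminus D$ we have $\|f_Y\|<2$. So the hypotheses of Lemma \ref{l:moments} hold. By the choice of the sets $D_i$, the essential values of $(f_Y,n)$ include $\sigma(f)\times\{1\}$. Hence the group $G$ of this alphabet contains $(a+H_f)\times\{1\}$.

Apply Theorem \ref{t:fill} with $\omega_j=M_j^q$ and $\varepsilon=1$, and reorder the words. Then replace each letter $y$ by the string $y,T_0y,\dots,T_0^{n(y)-1}y$. These strings partition $[0,1]$, so we obtain a filling of $B$ by $([0,1],\lambda)$. By \eqref{e:fill}, the new word at $x$ has $r(x)$ letters, and the sum of $f$ over it is $z(Rx)-z(x)$. Define $\varphi$ and $\tilde g$ from the new words by \eqref{e:phi} and \eqref{e:lift}.

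Let $y$ be the $l$-th letter of the word at $x$ before the replacement, and let $0\le i<n(y)$. At the point $\varphi^{-1}(T_0^iy)$, the function $\tilde g$ equals
\[
z(x)+\sum_{l'<l}f_Y(y_{l'}(x))+\big(g_0(T_0^iy)-g_0(y)\big).
\]
The last term vanishes if $i=0$, and if $i>0$ then $y\in A$. Therefore
\[
\|\tilde g\|\le S_V(M_{j(x)}+2)+4+\|g_0\circ\varphi\|
\]
on the $U$-column over $x$. By \eqref{e:weight}, $\tilde g\in L_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:appl}]
(i) By Theorem \ref{t:class}, $u$ is cohomologous to a rearrangement of $f$. Special flows over the same base with cohomologous ceilings are isomorphic.

(ii) On $E$ put $u=f-f_E$, where $f_E$ is the sum of $f$ over the $U$-column. Then $\int_Eu\,d\lambda=\int_Ef\,d\lambda$. Apply Theorem \ref{t:class} to $u$, to $f|_E$, and to the automorphism induced on $E$, with the normalized measure. It gives an automorphism $\varphi$ of $E$ such that $f\circ\varphi-u$ is a coboundary for the induced automorphism. Extend $\varphi$ by the identity outside $E$. Then $(f\circ\varphi)_E=f\circ\varphi-u$ on $E$, and \eqref{e:lift} completes the proof.
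\end{proof}

\end{document}
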